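\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\title[Three-relator groups]
{Direct powers of finitely presented groups and groups with three relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finitely presented group, and let $K(Q,n)$ be the kernel of the
product map $Q^n\to Q/[Q,Q]$. We construct a group with two generators and
three relators which is virtually a central extension of a direct power of
$K(Q,n)$. If $H_1(Q)=H_2(Q)=0$, a direct power of $Q$ itself is a subgroup of
finite index.

It follows that a three-relator group can be virtually solvable with unsolvable
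word problem, or amenable without being elementary amenable, and that largeness
and finiteness of the profinite completion are undecidable for three-relator
presentations.
\end{abstract}

\maketitle

\section{Overview}

For a finitely presented group, one would like to know how much is implied by
a bound on the number of defining relators. A single relator is a strong
restriction: for example, it forces the word problem to be solvable \cite{Ma}.
Borisov \cite{Bo} found a group with unsolvable word problem and twelve
relators. This number was recently lowered to nine by Kegel, Li and Ren
\cite{KLR}, to three by Ren (see the account in \cite[\S1.1]{MV}), and to two by
MacManus and Vankov \cite{MV}, who showed that a certain two-relator group
contains every finitely presented group.

An embedding theorem prescribes a subgroup. It leaves open what a group with
few relators can be \emph{as a whole}: whether it can be amenable and still
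have an unsolvable word problem, say, or how complicated its system of finite
quotients can be. Short presentations of prescribed groups are known in special
families. For instance, $\Alt(p+2)\times T$ has two generators and three
relators for every prime $p\equiv 11\pmod{12}$ and a suitable metacyclic group
$T$ \cite{GKKL}.

In this paper we settle the question for three relators, in the following
sense. Up to direct powers, finite index, and abelian pieces at the top and at
the bottom, \emph{every} finitely presented group is a three-relator group. By
Magnus' theorem this is false for one relator. We do not decide the case of two
relators.

The construction goes as follows. For a group $Q$ let
$$K(Q,n)=\{(q_1,\dots,q_n)\in Q^n \,:\, q_1\cdots q_n\in [Q,Q]\},$$
and let $E=K(Q,n)\rtimes\Alt(n)$, where $\Alt(n)$ permutes the coordinates.
In Section~\ref{sec:E} we find a symmetric pair of generators for the perfect
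group $D=E\times E$. In Section~\ref{sec:one} two relations define a split
extension of a free group by a finite group. A third relation then forces $p$
conjugate subgroups to commute, and at the same time imposes $p$ relations on
each of them, modulo the center. In Section~\ref{sec:M} we show that a number
of such relations which does not depend on $p$ suffices to define $D^p$, up to
the center and finite index. For large $p$ there is therefore enough room.

The idea of isolating relators in the factors of a direct product of free
groups, by means of affine permutations of the generators, is due to Ren (see
\cite[\S4]{MV}). MacManus and Vankov use generators indexed by $\Z/p^2\Z$ and a
symmetry which inverts them, and obtain the commutation of the factors from the
same word that carries the relators. Proposition~\ref{onetomany} is a variant
of these ideas. Our contribution is to arrange the relations so that the whole
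group, rather than a subgroup of infinite index, is the prescribed one.

\begin{theorem}\label{main}
For every finitely presented group $Q$ there is a group $G$, with two
generators and three relators, which is virtually a central extension of a
direct power of $K(Q,n)$ for some $n\geq 5$.

More precisely, let $n$ be a sufficiently large odd integer, and let
$p\equiv 3\pmod 4$ be a prime which is sufficiently large in terms of $Q$ and
$n$. Then there are an integer $t$ and a word $\omega$ such that
$$G=\sg{A,B \mid A^{2p^2}=B^{p(p-1)},\ B^{-2}A^tB^2=A^{t+2},\ \omega(A,B)=1}$$
has a perfect normal subgroup $L$ of finite index, which fits into a central
extension
\begin{equation}\label{ext}
1\longrightarrow C\longrightarrow L\longrightarrow
\bigl(K(Q,n)\rtimes \Alt(n)\bigr)^{2p^2}\longrightarrow 1
\end{equation}
with $C$ finitely generated.
\end{theorem}

The theorem and the applications listed in the abstract are proved in
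Section~\ref{sec:G}.

\section{The perfect group associated to $Q$}\label{sec:E}

Actions are on the right, $x^y=y^{-1}xy$, $[x,y]=x^{-1}y^{-1}xy$, and $X'$ is
the commutator subgroup of $X$. In a direct power, $q^{(i)}$ is the element
with $q$ in the $i$th coordinate and $1$ elsewhere.

From now on $Q=\sg{q_1,\dots,q_d}$ is a finitely presented group. Extensions of
$K(Q,n)$ by the symmetric group come from the study of Galois covers of
surfaces. They appear in \cite{RTV} for free $Q$, in \cite{ATV} for $Q=\Z^2$
(together with a central extension), and in \cite{Li} in general. We need the
following basic properties.

\begin{prop}\label{Kbasic}
Let $n\geq 5$ and $E=K(Q,n)\rtimes \Alt(n)$.
\begin{enumerate}
\item[(a)] $K(Q,n)$ is generated by the elements $q_s^{(i)}(q_s^{(j)})^{-1}$.
\item[(b)] $E$ is the normal closure of $\Alt(n)$. In particular $E$ is perfect.
\item[(c)] $E$ is finitely presented.
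\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0$ be the subgroup generated by the elements in (a). It projects onto
every factor, so its intersection with a factor is normal in that factor. For
distinct $i,j,l$ we have
$$\bigl[\,q_s^{(i)}(q_s^{(j)})^{-1},\ q_{s'}^{(i)}(q_{s'}^{(l)})^{-1}\bigr]
=[q_s,q_{s'}]^{(i)},$$
so $K_0$ contains $(Q')^n$. Modulo $(Q')^n$, claim (a) is clear.

Given $i\neq j$, take a $3$-cycle $\sigma$ sending $i$ to $j$, and a point $l$
fixed by $\sigma$. For $\kappa=q_s^{(i)}(q_s^{(l)})^{-1}$ we have
$\kappa(\kappa^\sigma)^{-1}=q_s^{(i)}(q_s^{(j)})^{-1}$. Thus (b) follows from
(a).

By \cite[Theorem~A]{BHMS}, a subgroup of a direct product of finitely many
finitely presented groups is finitely presented if its projection to every pair
of factors has finite index. Since $K(Q,n)$ projects onto every pair, (c)
follows.
\end{proof}

\begin{prop}\label{twogen}
For every sufficiently large odd $n$, the group $D=E\times E$ is generated by
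two elements $u,v$ of odd order, both inverted by the automorphism which
exchanges the two factors.
\end{prop}

\begin{proof}
Choose primes $5<\ell_1<\dots<\ell_d$, and let $n>8+\ell_1+\dots+\ell_d$ be
odd. Take pairwise disjoint cycles $\alpha=(1\,2\,3)$, $\beta=(4\,5\,6\,7\,8)$
and $\gamma_1,\dots,\gamma_d$, where $\gamma_s$ has length $\ell_s$. Let $i_s$
be a point moved by $\gamma_s$, and $j_s$ its image. Let $e_s$ be the conjugate
of $\gamma_s$ by $q_s^{(i_s)}$ in $Q^n\rtimes\Alt(n)$. Then
\begin{equation}\label{es}
\gamma_s^{-1}e_s=(q_s^{(j_s)})^{-1}q_s^{(i_s)},
\end{equation}
so $e_s\in E$. The elements $\alpha,\beta,e_1,\dots,e_d$ commute and have
distinct odd prime orders. Hence their product $e$ has odd order, and each of
them is a power of $e$. Let $\nu=(1\,2\,\dots\,n)$, and put
$$u=(e,e^{-1}),\qquad v=(\nu,\nu^{-1}),\qquad D_0=\sg{u,v}.$$

Since $\sg{\alpha,\nu}=\Alt(n)$, the elements $(\alpha,\alpha^{-1})$,
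$(\beta,\beta^{-1})$ and $v$ of $D_0$ generate a subdirect product in
$\Alt(n)\times\Alt(n)$. If it were proper, it would be the graph of an
automorphism, so some permutation would invert $\alpha$, $\beta$ and $\nu$. A
permutation inverting $\nu$ is a reflection $i\mapsto c-i$ of $\Z/n\Z$. To
preserve the supports of $\alpha$ and $\beta$ it has to fix their midpoints $2$
and $6$, so $4\equiv c\equiv 12\pmod n$, which is impossible. Therefore $D_0$
contains $\Alt(n)\times\Alt(n)$.

By \eqref{es} and Proposition~\ref{Kbasic}(a), $D_0$ projects onto both copies
of $E$. Its intersection with either copy is then a normal subgroup containing
$\Alt(n)$, and $D_0=D$ by Proposition~\ref{Kbasic}(b).
\end{proof}

We fix $n$, $u$ and $v$, and an odd integer $m>0$ with $u^m=v^m=1$.

\section{Presentations of direct powers via one relation}\label{sec:one}

Let $p>7$ be a prime with $p\equiv 3\pmod 4$, and let $R=\Z/p^2\Z$. The squares
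in $R^\times$ form a cyclic group of odd order $k=p(p-1)/2$, which does not
contain $-1$. Let $r$ be a generator; note that $r\not\equiv 1\pmod p$. The
group
$$H=\sg{a,b \mid a^{p^2}=b^k=1,\ a^b=a^r}$$
acts on $R$ by $a\colon x\mapsto x+1$ and $b\colon x\mapsto rx$. Since every
unit is a square or the negative of a square, $H$ is transitive on the
unordered pairs $\{x,x'\}$ with $x\not\equiv x'\pmod p$.

Let $F$ be the free group on the letters $z_x$, $x\in R$. The group $H$ acts on
$F$ through the indices, and this action commutes with the involution $\theta$
defined by $z_x^\theta=z_x^{-1}$ for all $x$. Put
$$\Gamma=F\rtimes(H\times\sg{\theta}).$$
Choose an odd integer $t$ with $t(r-1)\equiv 2\pmod{p^2}$. The next argument is
adapted from \cite[\S3.1]{GKKL}, where it is carried out modulo $p$, following
B.~H.~Neumann.

\begin{prop}\label{tworel}
$\Gamma\cong\sg{A,B \mid A^{2p^2}=B^{2k},\ (A^t)^{B^2}=A^{t+2}}$.
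\end{prop}

\begin{proof}
In the group on the right put $b=B^2$, $\theta=A^{p^2}$ and $\zeta=\theta^2$.
By the first relation $\zeta=b^k$ is central. Raising the second relation to
the power $2p^2$ gives $\zeta^t=\zeta^{t+2}$, so $\theta^4=\zeta^2=1$. As $t$
is odd, $(\theta^t)^b=\theta^{t+2}=\theta^{-t}$, so $b$ inverts $\theta$. But
$b^k$ is central and $k$ is odd. Hence $\theta=\theta^{-1}$ and $\zeta=1$.

Put $a=A^{1+p^2}$ and $\eta=B^k$, so that $A=a\theta$ and $B=b^{(k+1)/2}\eta$.
Since $t$ is prime to $2p$ and $t+2\equiv tr\pmod{p^2}$, the presentation is
equivalent to
$$a^{p^2}=b^k=\theta^2=\eta^2=1,\qquad a^b=a^r,\qquad
[a,\theta]=[b,\theta]=[b,\eta]=1.$$
In terms of $z_0=\theta\eta$, the two relations involving $\eta$ read
$z_0^\theta=z_0^{-1}$ and $z_0^b=z_0$. As $\sg{b}$ is the stabilizer of $0$ in
$H$, this is a presentation of $\Gamma$, with $z_x=z_0^{a^x}$.
\end{proof}

For $0\leq j<p$ let $F_j=\sg{z_x : x\equiv j \pmod p}$, so that
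$F_j=F_0^{a^j}$. We denote the free generators of $F_0$ by $y_i=z_{pi}$,
$i\in\F_p$. The stabilizer of $F_0$ in $H$ permutes them as the group
$$\bar H=\{\,i\mapsto si+c \,:\, s\in(\F_p^\times)^2,\ c\in\F_p\,\},$$
which is transitive on the unordered pairs in $\F_p$.

Given words $W_2,\dots,W_{p-1}\in F_0$, let $M$ be the quotient of $F_0$ by the
relations
\begin{align}
y_i^m&=1 &&\text{for all } i\in\F_p, \label{order}\\
(W_j^h)^\theta&=W_j^h &&\text{for } 2\leq j<p \text{ and all } h\in\bar H.
\label{fixed}
\end{align}

\begin{prop}\label{onetomany}
Adding one suitable relation to $\Gamma$ gives a group
$G=N\rtimes(H\times\sg{\theta})$, where $N$ is a central extension of $M^p$ and
$N/N'$ is finite.
\end{prop}

\begin{proof}
Let $\ell$ be a positive odd integer, and put
$$V=z_0^{(m\ell+1)/2}\,z_1^{(m+1)/2}\,W_2^{a^2}\,W_3^{a^3}\cdots
W_{p-1}^{a^{p-1}}.$$
The factors lie in $F_0,F_1,\dots,F_{p-1}$, respectively. The relation we add
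is
\begin{equation}\label{third}
z_0z_1=(V^\theta)^{-1}V.
\end{equation}
Both sides lie in $F$, so $G=N\rtimes(H\times\sg{\theta})$, where $N$ is the
quotient of $F$ by the images of \eqref{third} under $H\times\sg{\theta}$.

The right-hand side of \eqref{third} is inverted by $\theta$. Therefore
$z_0^{-1}z_1^{-1}=(z_0z_1)^{-1}$ in $N$, that is, $z_0$ and $z_1$ commute.
Acting with $H$, we see that $z_x$ and $z_{x'}$ commute whenever
$x\not\equiv x'\pmod p$. So $N$ is a quotient of
$F_0\times\dots\times F_{p-1}$. In this direct product \eqref{third} becomes
\begin{equation}\label{prod}
f_0f_1\cdots f_{p-1}=1,
\end{equation}
where
$$f_0=z_0^{m\ell},\qquad f_1=z_1^m,\qquad
f_j=\bigl((W_j^\theta)^{-1}W_j\bigr)^{a^j}\quad(2\leq j<p).$$
Notice that $f_j\in F_j$ and $f_j^\theta=f_j^{-1}$.

The element $f_j$ commutes with $F_i$ for $i\neq j$. By \eqref{prod} it is
equal in $N$ to a product of elements of the other factors, so it commutes with
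the image of $F_j$ as well. Hence the elements $f_j^h$, for $0\leq j<p$ and
$h\in H$, generate a central subgroup $Z$ of $N$.

The group $N/Z$ is the direct product of $p$ groups, the $i$th of which is
$F_i$ modulo the $f_j^h$ that lie in $F_i$. These groups are permuted
cyclically by $a$. The $f_j^h$ that lie in $F_0$ are the images under $\bar H$
of $y_0^{m\ell}$, $y_0^m$ and $(W_j^\theta)^{-1}W_j$. Thus $N/Z\cong M^p$.

In $N/N'$, relation \eqref{prod} reads $m\ell z_0+\sum_{x\neq0}c_xz_x=0$, where
the integers $c_x$ do not depend on $\ell$. Take $m\ell>\sum|c_x|$. The $p^2$
translates of this relation by the powers of $a$ then form a strictly
diagonally dominant matrix, so $N/N'$ is finite.
\end{proof}

\section{A presentation of $M$}\label{sec:M}

We now choose the words $W_j$. There is room for only $p-2$ of them, whereas
$M$ has $p$ generators, so the number of words we use should not grow with $p$.

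Define $\pi\colon F_0\to D^{\F_p}$ by letting $\pi(y_i)$ have $u$ in the $i$th
coordinate and $v$ in all the others. This map is equivariant with respect to
$\bar H$, which permutes the coordinates. By Proposition~\ref{twogen} it is
also equivariant with respect to $\theta$, if we let $\theta$ exchange the two
factors of $D=E\times E$ in every coordinate. In particular $\Ker(\pi)$ is
invariant under $\bar H$ and $\theta$. For $J\subseteq\F_p$, let
$F(J)=\sg{y_i : i\in J}$.

\begin{prop}\label{local}
Let $3\leq|J|<p$. Then $\pi(F(J))$ contains the factor $D^{(i)}$ for every
$i\in J$, and $\pi(F(J))\cong D^J\times\sg{v}$.
\end{prop}

\begin{proof}
Let $i,j,l\in J$ be distinct. The group $\pi(F(J))$ projects onto the $i$th
factor, so $D_1=\{x\in D : x^{(i)}\in\pi(F(J))\}$ is normal in $D$. Put
$w=uv^{-1}$. Then $\pi(y_iy_j^{-1})=w^{(i)}(w^{(j)})^{-1}$. If
$g\in\pi(F(J))$ has $i$th coordinate $x$, then
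$$\bigl[\,\pi(y_iy_j^{-1}),\ \pi(y_iy_l^{-1})^g\,\bigr]=[w,w^x]^{(i)}.$$
So the normal closure of $w$ in $D/D_1$ is abelian. The quotient by this normal
closure is cyclic, and $D$ is perfect. Hence $D_1=D$.

Outside $J$, all the coordinates of an element of $\pi(F(J))$ are equal to the
same power of $v$, and every power occurs. This gives the second claim.
\end{proof}

Let $s$ be a generator of $(\F_p^\times)^2$, and choose a set $I\subset\F_p$ of
exactly seven elements such that
\begin{equation}\label{setI}
\{0,\ 1,\ -1,\ 2,\ s,\ s+1,\ s^2\}\subseteq I.
\end{equation}
The group $D^7\times\sg{v}$ is finitely presented, so $\Ker(\pi)\cap F(I)$ is
the normal closure in $F(I)$ of finitely many words $\rho_1,\dots,\rho_c$. Up
to the names of the seven letters, the map $F(I)\to D^7\times\sg{v}$ does not
depend on $p$. We may therefore choose these words first, and then assume that
$$p\geq 8c+2.$$
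For $W_2,\dots,W_{p-1}$ we take the $8c$ words
$$\rho_\lambda\quad\text{and}\quad\rho_\lambda^{y_i}
\qquad(1\leq\lambda\leq c,\ i\in I),$$
and fill the remaining places with the empty word.

All these words lie in $\Ker(\pi)$, and so do the $y_i^m$. Thus $\pi$ induces a
map $M\to D^{\F_p}$, which we also call $\pi$. The group $\bar H$ acts on $M$,
compatibly with $\pi$.

\begin{rem}\label{trivia}
We use three standard facts about perfect groups. The last two follow from the
three subgroups lemma.
\begin{enumerate}
\item[(a)] If $X\to Y$ is a central extension and $Y$ is perfect, then $X'$ is
perfect and maps onto $Y$.
\item[(b)] If $X,Y$ are subgroups of a group, $X$ is perfect, and $[X,Y]$
commutes with $X$, then $[X,Y]=1$.
\item[(c)] If $X\to Y$ and $Y\to Y_1$ are central extensions and $X$ is
perfect, then $X\to Y_1$ is a central extension.
\end{enumerate}
\end{rem}

\begin{theorem}\label{presM}
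The commutator subgroup $M'$ is perfect and has finite index in $M$, and
$\pi\colon M'\to D^{\F_p}$ is a central extension.
\end{theorem}

\begin{proof}
Let $M(J)$ be the image of $F(J)$ in $M$, and $Z(J)=M(J)\cap\Ker(\pi)$.

We start with the set $I$. Let $\rho=\rho_\lambda$ and $y=y_i$, where $i\in I$.
By \eqref{fixed}, both $\rho$ and $\rho^y$ are fixed by $\theta$ in $M$, so
$$\rho^y=(\rho^y)^\theta=\rho^{y^{-1}}.$$
Thus $\rho$ commutes with $y^2$. By \eqref{order} the order of $y$ is odd, so
$\rho$ commutes with $y$. Consequently $Z(I)$ is central in $M(I)$.

Call a set $J$ \emph{small} if $|J|\geq 3$ and $J$ is contained in the image of
$I$ under some element of $\bar H$. For such a set, $Z(J)$ is central in
$M(J)$. For $i\in J$ put
$$X(i,J)=M(J)\cap\pi^{-1}(D^{(i)}),\qquad P(i,J)=X(i,J)'.$$
These are normal subgroups of $M(J)$. By Proposition~\ref{local} and
Remark~\ref{trivia}(a), $P(i,J)$ is a perfect central extension of $D^{(i)}$.
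If $J\subseteq J_1$ are both small, then $X(i,J_1)=X(i,J)Z(J_1)$, and therefore
\begin{equation}\label{indep}
P(i,J)=P(i,J_1).
\end{equation}
Moreover $P(i,J)^h=P(ih,Jh)$ for $h\in\bar H$.

Now take $J=\{0,1,s\}$. By \eqref{setI}, the sets $J$, $sJ=\{0,s,s^2\}$ and
$J+1=\{1,2,s+1\}$ are contained in $I$. Put $P_0=P(0,J)$. From \eqref{indep},
$$P(0,J)=P(0,I)=P(0,sJ).$$
So $P_0$ is invariant under multiplication of the indices by $s$, and hence
under the stabilizer of $0$ in $\bar H$. It follows that the subgroups
$$P_i=P(i,J+i),\qquad i\in\F_p,$$
satisfy $P_i^h=P_{ih}$ for all $h\in\bar H$. Using \eqref{indep} again, we have
\begin{equation}\label{P01}
P_0=P(0,I)\qquad\text{and}\qquad P_1=P(1,I).
\end{equation}

By \eqref{P01}, $P_0$ is normalized by $y_0$, $y_1$ and $y_{-1}$. The points
$0,1,-1$ represent all the orbits of the stabilizer of $0$, so $P_0$ is
normalized by every $y_i$. Hence all the $P_i$ are normal in $M$.

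Next, $P_0$ and $P_1$ lie in $M(I)$ and their images under $\pi$ commute. So
$[P_0,P_1]\subseteq Z(I)$, and $[P_0,P_1]=1$ by Remark~\ref{trivia}(b). Since
$\bar H$ is transitive on unordered pairs, $[P_i,P_j]=1$ for all $i\neq j$.

The product $P$ of all the $P_i$ is thus a perfect normal subgroup of $M$ which
maps onto $D^{\F_p}$. The kernel of $\pi$ on $P$ is the product of the groups
$P_i\cap\Ker(\pi)$. Each of them is central in its own $P_i$, hence in $P$.

It remains to compute $M/P$. As $\pi(y_0y_1^{-1})\in D^{(0)}D^{(1)}$,
\eqref{P01} shows that $y_0y_1^{-1}\in P_0P_1Z(I)$. The group $Z(I)$ commutes
with $y_1$, so $y_0$ and $y_1$ commute modulo $P$. Acting with $\bar H$, we
find that $M/P$ is abelian, and by \eqref{order} it is finite. Since $P$ is
perfect, $P=M'$.
\end{proof}

\section{The structure of $G$}\label{sec:G}

Let $G=N\rtimes(H\times\sg{\theta})$ be the group given by
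Proposition~\ref{onetomany} for the words chosen in Section~\ref{sec:M}. By
Proposition~\ref{tworel} it has a presentation of the form stated in
Theorem~\ref{main}, in which $\omega=1$ is relation \eqref{third} written in
$A$ and $B$.

Recall that $N/Z\cong M^p$ with $Z$ central. The preimage of $(M')^p$ in $N$ is
$N'Z$. Put
$$L=(N'Z)'=N'',$$
which is a normal subgroup of $G$. By Theorem~\ref{presM} and
Remark~\ref{trivia}(a), $L$ is a perfect central extension of $(M')^p$, and
$LZ=N'Z$. By Remark~\ref{trivia}(c), $L$ is a central extension of
$(D^{\F_p})^p\cong E^{2p^2}$.

Since $N'\subseteq LZ$, the group $N/L$ is nilpotent of class at most $2$. It
is finitely generated and has finite abelianization, so it is finite. Hence $L$
has finite index in $G$, and is finitely presented. The kernel $C$ in
\eqref{ext} is central and the quotient is finitely presented, so $C$ is
finitely generated. This proves Theorem~\ref{main}.

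\medskip

When $Q$ has no homology in degrees one and two, the abelian pieces disappear.

\begin{cor}
Let $Q$ be a finitely presented group with $H_1(Q,\Z)=H_2(Q,\Z)=0$. Then some
direct power of $Q$ is a subgroup of finite index in a group with two
generators and three relators.
\end{cor}

\begin{proof}
Here $K(Q,n)=Q^n$, and $Q_1=Q^{2np^2}$ has trivial first and second homology.
The Lyndon--Hochschild--Serre spectral sequence gives
$H_2(E^{2p^2})\cong H_2(\Alt(n)^{2p^2})$, which is finite. Since $L$ is
perfect, $C$ is a quotient of this group. Every central extension of $Q_1$
splits, so the preimage of $Q_1$ in $L$ is $Q_1\times C$. Thus $Q_1$ embeds in
$G$ with finite index.
\end{proof}

\begin{cor}\label{transfer}
Let $Q$ and $G$ be as in Theorem~\ref{main}. Each of the following properties
holds for $G$ if and only if it holds for $Q$: being virtually nilpotent,
virtually solvable, elementary amenable, or amenable. The word problems of $G$
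and $Q$ are Turing equivalent.
\end{cor}

\begin{proof}
The listed properties pass to subgroups, quotients, finite direct products,
central extensions and overgroups of finite index. The first claim follows from
\eqref{ext}, because $K(Q,n)$ is a subgroup of $Q^n$ which maps onto $Q$.

For the second claim we may replace $G$ by $L$. Given a word $U$ in
$q_1,\dots,q_d$, representing $q\in Q$, substitute $q_s^{(1)}(q_s^{(2)})^{-1}$
for $q_s$ and take the commutator with $(1\,3\,4)$. The result is
$(q^{(1)})^{-1}q^{(3)}$, which is trivial if $q=1$, and is not central in $E$
otherwise. Lift this word, letter by letter, from the first copy of $E$ to $L$.
Then $q=1$ if and only if the lift commutes with the generators of $L$.

Conversely, the word problem of $Q$ lets us decide whether a word in the
generators of $L$ represents an element of $C$. If it does, we enumerate the
consequences of the relations of $L$ until the word is expressed in the
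generators of $C$. The word problem in the finitely generated abelian group $C$
is solvable.
\end{proof}

There are finitely presented solvable groups with unsolvable word problem
\cite{Kh}, and finitely presented amenable groups which are not elementary
amenable \cite{Gr}. Taking these for $Q$, we obtain:

\begin{cor}
Among the groups with two generators and three relators, there is a virtually
solvable group with unsolvable word problem, and there is an amenable group
which is not elementary amenable.
\end{cor}

We turn to finite quotients. A group is \emph{large} if a subgroup of finite
index maps onto a non-abelian free group. Bridson and Wilton \cite{BW} proved
that no algorithm decides whether a finitely presented group has a non-trivial
finite quotient.

\begin{cor}
No algorithm decides, from a presentation with two generators and three
relators, whether the group is large. Likewise no algorithm decides whether its
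profinite completion is finite.
\end{cor}

\begin{proof}
Let $Q_0$ be given by a finite presentation. We can check whether $Q_0$ is
perfect, and if it is not, it has a non-trivial finite quotient. So assume that
$Q_0$ is perfect, and apply Theorem~\ref{main} to $Q=Q_0*Q_0$.

The presentation of $G$ can be computed. Indeed $E=Q^n\rtimes\Alt(n)$, so we
can write down a finite presentation of $D^7\times\sg{v}$, together with words
for the seven generators used in Section~\ref{sec:M}. An enumeration finds
expressions for the original generators in these seven, and Tietze
transformations then give $\rho_1,\dots,\rho_c$. The other choices are
explicit.

If $Q_0$ has a non-trivial finite quotient $T$, then $T$ is perfect and $Q$
maps onto the large group $T*T$. A subgroup of finite index in $G$ maps onto
$Q$, so $G$ is large, and its profinite completion is infinite.

Otherwise $Q$ has no non-trivial finite quotients. By \eqref{ext}, every finite
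quotient of $L$ is then a perfect central extension of $\Alt(n)^j$ for some
$j\leq 2p^2$, and so has bounded order. In this case the profinite completion
of $G$ is finite, and $G$ is not large. An algorithm for either problem would
therefore contradict \cite{BW}.
\end{proof}

We end with a remark on the number of relators. For the groups constructed
here, three is the exact number. Since $H$ has odd order, the maximal pro-$2$
quotient of $G$ is that of
$$\sg{\theta,z \mid \theta^2=1,\ z^\theta=z^{-1},\ z^{\mu}=1},$$
where $\mu$ is the total exponent in \eqref{prod}. This exponent is even by
\eqref{third}, and non-zero by the choice of $\ell$. The quotient is therefore
a dihedral $2$-group of order at least $4$, whose first and second cohomology
groups with coefficients in $\F_2$ have dimensions $2$ and $3$. Hence every
finite presentation of $G$ has at least two generators, and more relators than
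generators. Whether some other group with only two relators can play the role
of $G$ in Theorem~\ref{main} remains open.

\end{document}
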